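\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate,hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\calL}{\mathscr{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\g}{\gamma}
\newcommand{\var}{\text{-}\mathrm{var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\umd}{\textsc{umd}}

\begin{document}

\title[Forward integration]{Forward integration, sharp convergence and almost sure divergence}
\author{Claude}
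\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the path norms in which the regularized forward integrals of an adapted process converge to its stochastic integral. For every stochastically integrable process in a {\umd} space the convergence is uniform in time, which answers a question of Pronk and Veraar. It also holds in $r$-variation for all $r$ above the cotype. For $p>1$ and $\alpha p\neq1$ it takes place in $W^{\alpha,p}$ if and only if the stochastic integral has paths in that space, and this equivalence can fail for $\alpha p=1$. We also treat the endpoint smoothness $\frac12$. Finally, we show that almost sure convergence can fail for continuous integrands, and that the threshold is the modulus of continuity $(\log\log\frac1h)^{-1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

The forward integral of Russo and Vallois \cite{RV93,RV07} of a process $g$ against a Brownian motion $w$ is the limit of the pathwise integrals
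\[
J_n(g)(t)=n\int_0^t g(s)\big(w(s+\tfrac1n)-w(s)\big)\,ds,\qquad t\in[0,T].
\]
If $g$ is adapted and square integrable, the limit is the It\^o integral $J(g)(t)=\int_0^tg\,dw$. Convergence in a strong path norm allows one to pass to the limit after multiplying $g$ by a nonadapted process. Such products occur in evolution equations with random generators, for which Le\'on and Nualart \cite{LN} used an operator-valued forward integral.

Pronk and Veraar \cite{PV} proved that if $g$ is adapted with paths in $L^p(0,T)$, $p\ge2$, then $J_n(g)\to J(g)$ in probability in $W^{\alpha,p}(0,T)$ for all $\alpha<\frac12$. Their main result, \cite[Theorem 4.8]{PV}, gives this convergence in {\umd} Banach spaces for integrands in a weighted space $V^{\beta,p}$ with $\alpha<\beta<\frac12$. They asked whether stochastic integrability alone implies convergence uniformly in time. For real-valued processes uniform convergence is part of the theory in \cite{RV07}, although it is reported in \cite{PV} that the available arguments could not be followed even in that case. Almost sure convergence was proved for H\"older continuous $g$ by B\'erard Bergery and Vallois \cite{BV}.

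We answer the question from \cite{PV}, replace the weighted condition by a necessary and sufficient one, and find the threshold for almost sure convergence. For real-valued processes the results read as follows.

\begin{theorem}\label{thm:intro}
Let $g$ be adapted and measurable, with paths in $L^2(0,T)$.
\begin{enumerate}[\rm(1)]
\item $J_n(g)\to J(g)$ in probability, uniformly on $[0,T]$ and in $r$-variation for every $r>2$.
\item Let $\alpha\in(0,1)$, $p\in(1,\infty)$ and $\alpha p\ne1$. Then $J_n(g)\to J(g)$ in probability in $W^{\alpha,p}$ if and only if $J(g)\in W^{\alpha,p}$ almost surely. For $\alpha=\frac1p<\frac12$ this equivalence is false.
\item If the paths of $g$ are in $L^p(0,T)$ with $2<p<\infty$, then $J_n(g)\to J(g)$ in probability in $C^{\frac12-\frac1p}$. In $B^{1/2}_{p,\infty}$ the sequence is bounded in probability, but it does not converge unless $g=0$.
\item If the paths of $g$ are bounded, then $J_n(g)\to J(g)$ in probability in every separable Banach space $E\hookrightarrow L^1(0,T)$ that contains almost all paths of $w$.
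\item If $g$ has modulus of continuity $o\big((\log\log\frac1h)^{-1/2}\big)$, then $J_n(g)\to J(g)$ almost surely in $C^\alpha$ for all $\alpha<\frac12$. There is an adapted $g$ with modulus $O\big((\log\log\frac1h)^{-1/2}\big)$ for which $J_n(g)(T)$ diverges almost surely.
\end{enumerate}
\end{theorem}

The positive assertions in (1)--(3) are proved for operator-valued integrands in arbitrary {\umd} spaces (Theorems \ref{thm:var}, \ref{thm:sob} and \ref{thm:end}). They contain \cite[Theorem 4.8]{PV}, and they give forward integrability after multiplication by rough nonadapted processes (Corollary \ref{cor:young}). The counterexample in (2) is Proposition \ref{prop:critical}. Parts (4) and (5) are Theorems \ref{thm:all} and \ref{thm:as}.

Much is known about the limit $J(g)$ by itself. The endpoint regularity of Brownian motion is due to Ciesielski \cite{Cie} and Roynette \cite{Roy}. For integrands with paths in $L^p$, $2<p\le\infty$, Ondrej\'at and Veraar \cite{OV} obtained Besov--Orlicz regularity of order $\frac12-\frac1p$ in $2$-smooth spaces, extending \cite{OSK}. Thus they reach the order $\frac12$ for bounded integrands. We use their compensation argument in Section \ref{sec:end}, where we reach the order $\frac12$ for finite $p$ and uniformly in $n$. Burkholder--Davis--Gundy inequalities in Besov norms can be found in \cite{FS} and, with weights, in \cite{Gup}. The shape of (5) recalls the theorems of Dudley \cite{Dud} and Fern\'andez de la Vega \cite{FdV} on almost sure convergence of the quadratic variation. Here the divergence comes from an adapted choice of frequencies.

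Some borderline cases are not decided here: the necessity in Theorem \ref{thm:sob} for $p=1$, a criterion for convergence in probability when $\alpha p=1$, and boundedness in $B^{1/2}_{2,\infty}$.

\section{Preliminaries}\label{sec:prel}

Throughout, $X$ is a real {\umd} space and $H$ is a separable real Hilbert space with orthonormal basis $(e_k)_{k\ge1}$. The orthogonal projection onto the span of $e_1,\dots,e_n$ is $P_n$. The filtration $(\F_t)_{t\ge0}$ satisfies the usual conditions, and $W$ is an $H$-cylindrical Brownian motion on $\R_+$ relative to it. If $H=\R$ we write $w$ instead of $W$. Constants $C$ may depend on $X$, $T$ and the exponents, but not on $n$ or on the integrand. Convergence in probability in a path space means that all processes involved have almost all paths in that space and that the norm of the difference tends to zero in probability.

\subsection{Radonifying operators}
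Our reference is \cite[Chapter 9]{HNVW2}. For an interval $I$, a function $G:I\to\calL(H,X)$ is identified with the Pettis integral operator $R_Gf=\int_IG(s)f(s)\,ds$. We write $\|G\|_{\g(I)}$ for the norm of $R_G$ in $\g(L^2(I;H),X)$. If $H=X=\R$, this is the $L^2(I)$-norm.

One has $\|R\|\le\|R\|_\g$ and $\|RU\|_\g\le\|R\|_\g\|U\|$ for bounded operators $U$ on $L^2(I;H)$. Moreover, $RU_n\to RU$ in the $\g$-norm if $U_n^*\to U^*$ strongly. In particular, $\|bG\|_{\g(I)}\le\|b\|_\infty\|G\|_{\g(I)}$ for scalar functions $b$, and $\|G\|_{\g(s,t)}$ is continuous in $(s,t)$.

Every {\umd} space has cotype $q$ for some $q\in[2,\infty)$. For such $q$ and nonoverlapping intervals $I_i\subseteq I$,
\begin{equation}\label{eq:cotype}
\sum_i\|G\|_{\g(I_i)}^q\le C\|G\|_{\g(I)}^q .
\end{equation}
This is the cotype inequality for the independent Gaussian vectors $\int_{I_i}G\,dW$, with $G$ deterministic, combined with the Kahane--Khintchine inequality. If $X$ has type $2$, then
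\begin{equation}\label{eq:type}
\|G\|_{\g(I)}\le C\|G\|_{L^2(I;\g(H,X))}.
\end{equation}

\subsection{Stochastic integration}
An \emph{integrand} is an adapted, $H$-strongly measurable process $G:[0,T]\times\Omega\to\calL(H,X)$ that belongs to $L^0(\Omega;\g(L^2(0,t;H),X))$ for every $t<T$. It is \emph{integrable} if this also holds for $t=T$. Integrands are extended by zero outside $[0,T]$. The process $J(G)(t)=\int_0^tG\,dW$ is continuous on $[0,T)$, and on $[0,T]$ if $G$ is integrable. By \cite{NVW,CV}, for adapted stochastically integrable $\Phi$ and $m\in(0,\infty)$,
\begin{equation}\label{eq:ito}
C^{-1}\E\|\Phi\|_{\g(\R_+)}^m\le\E\sup_{t\ge0}\Big\|\int_0^t\Phi\,dW\Big\|^m\le C\,\E\|\Phi\|_{\g(\R_+)}^m .
\end{equation}
For $r\in(1,\infty)$ the space $\ell^r(X)$ is {\umd}. Applying \eqref{eq:ito} there and using the $\g$-Fubini isomorphism \cite[Proposition 2.6]{NVW}, we get for finite families
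\begin{equation}\label{eq:itolr}
\E\Big(\sum_i\Big\|\int_0^\infty\Phi_i\,dW\Big\|^r\Big)^{m/r}\le C\,\E\Big(\sum_i\|\Phi_i\|_{\g(\R_+)}^r\Big)^{m/r}.
\end{equation}
For $m\in(1,\infty)$, the processes $\one_{(a,b]\times F}\,e_k\otimes x$ with $F\in\F_a$ span a dense subspace of the integrands with $\E\|G\|_{\g(0,T)}^m<\infty$; see \cite[Section 2]{NVW}.

Let $a(\cdot)$ be an adapted, continuous, nondecreasing process on $[0,T]$ with $a(0)=0$. For $\lambda>0$ put $\tau_\lambda=\inf\{t:a(t)\ge\lambda\}\wedge T$ and $G^\lambda=\one_{[0,\tau_\lambda]}G$. Then $a(\tau_\lambda)=a(T)\wedge\lambda$, and on $\{a(T)<\lambda\}$ we have $G^\lambda=G$ and $J(G^\lambda)=J(G)$. We refer to this as \emph{stopping along $a$}.

\subsection{Function spaces}
For $\alpha\in(0,1)$ and $p\in[1,\infty)$, the space $W^{\alpha,p}(I;X)$ is normed by $\|f\|_{L^p}+[f]_{W^{\alpha,p}(I)}$, where
\[
[f]_{W^{\alpha,p}(I)}^p=\int_I\int_I\frac{\|f(t)-f(s)\|^p}{|t-s|^{1+\alpha p}}\,ds\,dt .
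\]
If $\alpha p>1$ and $f$ is continuous, the Sobolev embedding gives
\begin{equation}\label{eq:sobemb}
\|f(t)-f(s)\|\le C|t-s|^{\alpha-\frac1p}[f]_{W^{\alpha,p}(s,t)} .
\end{equation}
For $0<h<T$ we put
\[
\nu_p(f,h)=h^{-1/2}\|f(\cdot+h)-f\|_{L^p(0,T-h;X)},\qquad [f]_{B^{1/2}_{p,\infty}}=\sup_{0<h<T}\nu_p(f,h).
\]

The $r$-variation $[f]_{r\var}$ of a function or a sequence is the supremum of the sums $(\sum_i\|f(t_i)-f(t_{i-1})\|^r)^{1/r}$ over finite increasing sequences $(t_i)$. It dominates $\|f\|_\infty$ if $f(0)=0$. A {\umd} space of cotype $q$ has martingale cotype $q$ \cite[Proposition 4.3.13]{HNVW1}. Hence L\'epingle's inequality holds in the form due to Pisier and Xu \cite[Theorem 4.2]{PX} (see also \cite{MSZ}): for $r>q$, $m\in(1,\infty)$ and every discrete or continuous $X$-valued martingale $M$,
\begin{equation}\label{eq:lepingle}
\E[M]_{r\var}^m\le C\sup_t\E\|M(t)\|^m .
\end{equation}

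\section{Forward integral and uniform convergence}\label{sec:forward}

We use the approximation from \cite{PV}, where it is denoted by $J^-(G,n)$.

\begin{definition}
For a process $G$, not necessarily adapted, let
\[
J_n(G)(t)=\sum_{k=1}^nn\int_0^tG(s)e_k\,\big(W(s+\tfrac1n)e_k-W(s)e_k\big)\,ds .
\]
If $J_n(G)(t)$ converges in probability, its limit is the forward integral $\int_0^tG\,d^-W$.
\end{definition}

The definition is pathwise, so stopping does not change $J_n(G)$ on the event where it does not change $G$. Since $\|R\|\le\|R\|_\g$, there is an almost surely finite random variable $K_n$ such that
\begin{equation}\label{eq:pathwise}
\|J_n(G)(t)-J_n(G)(s)\|\le K_n(t-s)^{1/2}\|G\|_{\g(s,t)} .
\end{equation}
Put $S_n\Phi(u)=n\int_{u-1/n}^u\Phi(v)P_n\,dv$.

\begin{lemma}\label{lem:rep}
Let $G$ be an integrand and $0\le s\le t$, where $t<T$ unless $G$ is integrable. Put $\Phi=\one_{[s,t]}G$. Then $S_n\Phi$ is adapted and vanishes outside $[s,t+\frac1n]$, and $S_n\Phi\to\Phi$ in $\g(\R_+)$ almost surely. Moreover,
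\begin{align}
J_n(G)(t)-J_n(G)(s)&=\int_0^\infty S_n\Phi\,dW,\label{eq:rep}\\
\|S_n\Phi\|_{\g(\R_+)}&\le\min\{1,n(t-s)\}^{1/2}\|G\|_{\g(s,t)}.\label{eq:gain}
\end{align}
\end{lemma}

\begin{proof}
Adaptedness and \eqref{eq:rep}, which comes from the stochastic Fubini theorem, are \cite[Proposition 3.2]{PV}. Let $U_nf(v)=n\int_v^{v+1/n}P_nf(u)\,du$. Then $R_{S_n\Phi}=R_\Phi U_n=R_\Phi\one_{[s,t]}U_n$. We have $\|U_n\|\le1$ and $U_n^*\to I$ strongly. Also $\|U_nf\|_\infty\le n^{1/2}\|f\|_2$, so that $\|\one_{[s,t]}U_n\|\le(n(t-s))^{1/2}$. The remaining assertions follow.
\end{proof}

The next theorem answers the question raised after \cite[Proposition 3.2]{PV}.

\begin{theorem}\label{thm:var}
Let $X$ have cotype $q$, let $q<r<\infty$, and let $G$ be an integrable integrand. Then $[J_n(G)-J(G)]_{r\var}\to0$ in probability. In particular,
\[
J_n(G)\to J(G)\quad\text{in }L^0(\Omega;C([0,T];X)).
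\]
For every $m\in(0,\infty)$,
\begin{equation}\label{eq:max}
\sup_{n\ge1}\E[J_n(G)]_{r\var}^m\le C\,\E\|G\|_{\g(0,T)}^m,
\end{equation}
and $\E[J_n(G)-J(G)]_{r\var}^m\to0$ if the right-hand side is finite.
\end{theorem}

\begin{remark}
The range of $r$ is optimal, except possibly for the endpoint. Suppose that $r\ge2$ and that $X$ does not have cotype $r$. Then there is a convergent Gaussian series $\sum_i\g_ix_i$ with $\sum_i\|x_i\|^r=\infty$. For disjoint intervals $I_i$, the deterministic integrand $G=\sum_i|I_i|^{-1/2}\one_{I_i}e_1\otimes x_i$ is integrable. The increments of $J(G)$ over the $I_i$ are distributed as $(\g_ix_i)_i$, so $[J(G)]_{r\var}=\infty$ almost surely. For $X=\R$ the value $r=2$ is excluded already by $g=1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:var}]
\emph{Step 1: the estimate for $m>1$.} Assume that the right-hand side of \eqref{eq:max} is finite. Fix $n$ and put $Z=J_n(G)$, which is constant after time $T$. Let $t_k=k/n$ and $I_k=[t_k,t_{k+1}]$. Let $\mathcal D_j$ consist of the intervals obtained by cutting each $I_k$ into $2^j$ equal parts. Write $\Delta_DZ$ for the increment of $Z$ over $D$, and
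\[
\Sigma_j=\Big(\sum_{D\in\mathcal D_j}\|\Delta_DZ\|^r\Big)^{1/r}.
\]
We claim that
\begin{equation}\label{eq:split}
[Z]_{r\var}\le[(Z(t_k))_{k\ge0}]_{r\var}+4\sum_{j\ge0}\Sigma_j .
\end{equation}
By continuity it suffices to consider partitions by endpoints of intervals in $\bigcup_j\mathcal D_j$. Each interval of such a partition splits into at most one piece with endpoints among the $t_k$ and at most two pieces that each lie in some $I_k$. A piece of the second kind is a nonoverlapping union of members of $\bigcup_j\mathcal D_j$, with at most two from each $\mathcal D_j$. Minkowski's inequality gives \eqref{eq:split}.

By \eqref{eq:rep}, \eqref{eq:itolr}, \eqref{eq:gain} and \eqref{eq:cotype},
\[
\|\Sigma_j\|_{L^m(\Omega)}\le C2^{-j/2}\Big\|\Big(\sum_{D\in\mathcal D_j}\|G\|_{\g(D)}^r\Big)^{1/r}\Big\|_{L^m(\Omega)}\le C2^{-j/2}\big(\E\|G\|_{\g(0,T)}^m\big)^{1/m}.
\]
These bounds are summable in $j$.

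For the first term in \eqref{eq:split}, let $G^0$ and $G^1$ be the restrictions of $G$ to the union of the $I_k$ with $k$ even and with $k$ odd. Put $M^i(t)=\int_0^tS_nG^i\,dW$. The process $S_n(\one_{I_k}G)$ is supported in $[t_k,t_{k+2}]$, and these supports do not overlap for $k$ of a fixed parity. Therefore $\Delta_{I_k}Z=M^i(t_{k+2})-M^i(t_k)$ if $k\equiv i\pmod2$. Summing, we obtain
\[
Z(t_k)=M^0(t_{k'})+M^1(t_{k''}),
\]
where $k'$ and $k''$ are the smallest even and odd integers that are at least $k$. Both are nondecreasing in $k$, so $[(Z(t_k))_k]_{r\var}\le[M^0]_{r\var}+[M^1]_{r\var}$. By \eqref{eq:lepingle}, \eqref{eq:ito} and \eqref{eq:gain},
\[
\E[M^i]_{r\var}^m\le C\,\E\|G^i\|_{\g(0,T)}^m\le C\,\E\|G\|_{\g(0,T)}^m .
\]
This proves \eqref{eq:max} for $m>1$.

\emph{Step 2: convergence in $L^m$ for $m>1$.} By \eqref{eq:lepingle} and \eqref{eq:ito}, the estimate \eqref{eq:max} also holds with $J(G)$ in place of $J_n(G)$. By density we may therefore take $G=\one_{(a,b]\times F}\,e_k\otimes x$. Put $w=W(\cdot)e_k$ and $f_n(t)=n\int_t^{t+1/n}w(u)\,du-w(t)$. For $n\ge k$,
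\[
J_n(G)(t)-J(G)(t)=\one_F\,\big(f_n((t\vee a)\wedge b)-f_n(a)\big)x .
\]
Choose $\beta\in(\frac1r,\frac12)$ and let $K$ be the $\beta$-H\"older constant of $w$ on $[0,T+1]$. It has moments of all orders. The increments of $f_n$ over intervals of length $h$ are at most $2K\min\{h,\frac1n\}^\beta\le2Kh^{1/r}n^{1/r-\beta}$. Hence $[f_n]_{r\var}\le2KT^{1/r}n^{1/r-\beta}$, which tends to zero in $L^m(\Omega)$.

\emph{Step 3: localization.} Stop along $a(t)=\|G\|_{\g(0,t)}$ and put $A=a(T)$. Step 2 applied to $G^\lambda$ gives convergence in probability, because $\P(A\ge\lambda)\to0$. For the small moments we use Lenglart's argument. Step 1 gives
\[
\P([J_n(G)]_{r\var}>\lambda)\le\P(A\ge\lambda)+C\lambda^{-2}\E(A\wedge\lambda)^2,
\]
and the same holds for $J(G)$. Integration against $m\lambda^{m-1}d\lambda$ yields \eqref{eq:max} for $m\le1$, and its analogue for $J(G)$. Since $\|G-G^\lambda\|_{\g(0,T)}\le A\one_{\{A\ge\lambda\}}$, convergence in $L^m$ follows from that for $G^\lambda$.
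\end{proof}

The multipliers in \cite[Theorem 5.1]{PV} are continuously differentiable on $[0,T)$, with a singularity allowed at $T$. Theorem \ref{thm:var} gives a complementary result for rough multipliers.

\begin{corollary}\label{cor:young}
Let $X$ have cotype $q$, let $Y$ be a Banach space, and let $\kappa\ge1$ satisfy $\frac1\kappa+\frac1q>1$. Let $M$ be a strongly measurable $\calL(X,Y)$-valued process, not necessarily adapted, whose paths are continuous and of finite $\kappa$-variation. Let $G$ be an integrable integrand with $\|G(\cdot)\|_{\calL(H,X)}\in L^2(0,T)$ almost surely. Then $J_n(MG)$ converges uniformly in probability, and
\[
\int_0^tMG\,d^-W=\int_0^tM\,dJ(G),
\]
where the right-hand side is a pathwise Young integral.
\end{corollary}

\begin{proof}
The paths of $J_n(G)$ are indefinite Bochner integrals, so $J_n(MG)=\int_0^\cdot M\,dJ_n(G)$. Choose $r>q$ with $\frac1\kappa+\frac1r>1$. Young's inequality \cite{You} states that
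\[
\Big\|\int_0^\cdot M\,df\Big\|_\infty\le C(\|M(0)\|+[M]_{\kappa\var})[f]_{r\var}
\]
for continuous $f$. Apply it to $f=J_n(G)-J(G)$.
\end{proof}

\section{Convergence in Sobolev norms}\label{sec:sob}

\begin{definition}
For $\alpha\in(0,1)$, $p\in[1,\infty)$ and an integrand $G$, let
\[
\|G\|_{\alpha,p}^p=\int_0^T\|G\|_{\g(0,t)}^p\,dt+\int_0^T\int_0^t\frac{\|G\|_{\g(s,t)}^p}{(t-s)^{1+\alpha p}}\,ds\,dt .
\]
\end{definition}

We first compare this quantity with the norm used in \cite{PV}, which is
\[
\|G\|_{V^{\beta,p}}^p=\int_0^T\|(t-\cdot)^{-\beta}G\|_{\g(0,t)}^p\,dt .
\]

\begin{proposition}\label{prop:V}
If $0<\alpha<\beta<\frac12$, then $\|G\|_{\alpha,p}\le C\|G\|_{V^{\beta,p}}$. If $X$ has cotype $p$, this also holds for $\beta=\alpha$.
\end{proposition}

\begin{proof}
We have $\|G\|_{\g(s,t)}\le(t-s)^\beta\|(t-\cdot)^{-\beta}G\|_{\g(0,t)}$. This bounds the first term of $\|G\|_{\alpha,p}^p$, and also the second if $\beta>\alpha$. For $\beta=\alpha$, fix $t$ and put $D_j=[t-2^{-j}t,t-2^{-j-1}t]$ and $a_j=\|(t-\cdot)^{-\alpha}G\|_{\g(D_j)}$. For $s\in D_k$ we have $\|G\|_{\g(s,t)}\le\sum_{j\ge k}(2^{-j}t)^\alpha a_j$. By Young's convolution inequality,
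\[
\int_0^t\frac{\|G\|_{\g(s,t)}^p}{(t-s)^{1+\alpha p}}\,ds\le C\sum_{k\ge0}\Big(\sum_{j\ge k}2^{-(j-k)\alpha}a_j\Big)^p\le C\sum_{j\ge0}a_j^p .
\]
Now use \eqref{eq:cotype} and integrate in $t$.
\end{proof}

In view of this proposition, the following theorem contains \cite[Theorem 4.8]{PV}. Example \ref{ex:sharp} shows that it covers more integrands.

\begin{theorem}\label{thm:sob}
Let $\alpha\in(0,1)$ and $p\in[1,\infty)$, and let $G$ be an integrand.
\begin{enumerate}[\rm(1)]
\item If $\E\|G\|_{\alpha,p}^p<\infty$, then $J_n(G)\to J(G)$ in $L^p(\Omega;W^{\alpha,p}(0,T;X))$. If $p>1$ and $\E\|G\|_{\g(0,t)}^p<\infty$ for all $t<T$, then the converse holds as well, and
\begin{equation}\label{eq:twosided}
C^{-1}\E\|G\|_{\alpha,p}^p\le\E\|J(G)\|_{W^{\alpha,p}}^p\le C\,\E\|G\|_{\alpha,p}^p .
\end{equation}
\item Consider the assertions
\begin{enumerate}[\rm(a)]
\item $\|G\|_{\alpha,p}<\infty$ almost surely;
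\item $J_n(G)\to J(G)$ in probability in $W^{\alpha,p}(0,T;X)$;
\item $J(G)\in W^{\alpha,p}(0,T;X)$ almost surely.
\end{enumerate}
Then {\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)}. If $G$ is integrable, $p>1$ and $\alpha p\ne1$, then the three assertions are equivalent.
\end{enumerate}
\end{theorem}

The sufficiency is obtained by the dominated convergence argument of \cite{PV}, with a smaller majorant. For the necessity we need to know that stopping a path does not increase its norm too much.

\begin{lemma}\label{lem:stop}
Let $\alpha p\ne1$ and let $f:[0,T]\to X$ be continuous. Then for all $t\in(0,T]$,
\[
\|f(\cdot\wedge t)\|_{W^{\alpha,p}(0,T;X)}\le C\big([f]_{W^{\alpha,p}(0,t)}+\|f\|_{C([0,t];X)}\big).
\]
\end{lemma}

\begin{proof}
Only the seminorm has to be estimated. Integrating out the variable that exceeds $t$ gives
\[
[f(\cdot\wedge t)]_{W^{\alpha,p}(0,T)}^p\le[f]_{W^{\alpha,p}(0,t)}^p+\frac2{\alpha p}\int_0^t\frac{\|f(t)-f(s)\|^p}{(t-s)^{\alpha p}}\,ds .
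\]
If $\alpha p<1$, the last integral is at most $C\|f\|_{C([0,t];X)}^p$. If $\alpha p>1$, the required bound is the fractional Hardy inequality, which can be seen as follows. Take $D_j$ as in the previous proof and put $b_j=[f]_{W^{\alpha,p}(D_j)}$. By \eqref{eq:sobemb}, $\|f(t)-f(s)\|\le C\sum_{j\ge k}|D_j|^{\alpha-1/p}b_j$ for $s\in D_k$. So the integral is at most
\[
C\sum_{k\ge0}\Big(\sum_{j\ge k}2^{-(j-k)(\alpha-\frac1p)}b_j\Big)^p\le C\sum_{j\ge0}b_j^p\le C[f]_{W^{\alpha,p}(0,t)}^p .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sob}]
(1): By \eqref{eq:ito} and Lemma \ref{lem:rep}, the increments of $J(G)$ and $J_n(G)$ over $[s,t]$ have $p$-th moments at most $C\E\|G\|_{\g(s,t)}^p$. Fubini's theorem gives the upper bound in \eqref{eq:twosided}, and the same bound for $J_n(G)$. For $Z_n=J_n(G)-J(G)$ we have
\[
\E\|Z_n(t)-Z_n(s)\|^p\le C\,\E\|S_n(\one_{[s,t]}G)-\one_{[s,t]}G\|_{\g(\R_+)}^p .
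\]
The norm on the right tends to zero and is at most $2\|G\|_{\g(s,t)}$. If $\E\|G\|_{\alpha,p}^p<\infty$, dominated convergence yields $\E\|Z_n\|_{W^{\alpha,p}}^p\to0$.

Under the additional assumptions, $J(G)$ is an $L^p$-martingale on $[0,T)$. By \eqref{eq:ito} and Doob's inequality,
\[
\E\|G\|_{\g(s,t)}^p\le C\,\E\|J(G)(t)-J(G)(s)\|^p .
\]
Integration gives the lower bound in \eqref{eq:twosided}, and with it the converse.

(2): Assume (a). The process $a(t)=\|\one_{[0,t]}G\|_{\alpha,p}$ is adapted and nondecreasing, and it is continuous by dominated convergence. Stopping along it and applying (1) to $G^\lambda$ gives (b). Clearly (b) implies (c).

Now assume (c), with $G$ integrable, $p>1$ and $\alpha p\ne1$. Stop along the continuous process
\[
a(t)=[J(G)]_{W^{\alpha,p}(0,t)}+\|J(G)\|_{C([0,t];X)} .
\]
The process $J(G^\lambda)=J(G)(\cdot\wedge\tau_\lambda)$ is bounded by $\lambda$, so $\E\|G^\lambda\|_{\g(0,T)}^p<\infty$ by \eqref{eq:ito}. By Lemma \ref{lem:stop}, $\|J(G^\lambda)\|_{W^{\alpha,p}}\le C\lambda$. Hence $\E\|G^\lambda\|_{\alpha,p}^p<\infty$ by \eqref{eq:twosided}. Since $G=G^\lambda$ on $\{a(T)<\lambda\}$, letting $\lambda\to\infty$ gives (a).
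\end{proof}

The restriction $\alpha p\ne1$ cannot be removed. At $\alpha p=1$ a narrow excursion has bounded norm, whereas a narrow step does not. Regularization can turn the first into the second.

\begin{proposition}\label{prop:critical}
Let $p\in(2,\infty)$ and $T=1$. There is a real adapted process $g$ with $\|g\|_{L^2(0,1)}\le1$ such that $J(g)\in W^{1/p,p}(0,1)$ almost surely, but $(J_n(g))_{n\ge1}$ is not bounded in probability in $W^{1/p,p}(0,1)$.
\end{proposition}

\begin{proof}
For a Brownian motion $B$, let $\sigma$ be its first zero after time $1$, and put $f=\one_{[0,\sigma]}B$. This function has compact support and is H\"older continuous of some order larger than $\frac1p$. Thus
\[
\Xi=\sigma^{1/2}+\|f\|_\infty+[f]_{W^{1/p,p}(\R)}<\infty\quad\text{almost surely}.
\]
For $k\ge1$ choose $b_k\ge1$ with $\P(\Xi>b_k)\le2^{-k}$. Put $a_k=2^{-k}/b_k$, $t_k=2^{-k}$ and $L_k=2^{-k-2}$. Then choose an integer $n_k$ so large that $\delta_k=b_k^2/n_k<L_k$ and
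\begin{equation}\label{eq:choice}
a_k^p\int_0^{L_k}\int_{\delta_k}^{L_k}\frac{dy\,dx}{(x+y)^2}\ge k .
\end{equation}
This is possible because the integral diverges as $\delta_k\downarrow0$. Let $\sigma_k,f_k,\Xi_k$ be associated with the Brownian motion $B_k(u)=n_k^{1/2}(w(t_k+u/n_k)-w(t_k))$. Put $\sigma_k'=\sigma_k\wedge b_k^2$ and
\[
g_k=a_kn_k^{1/2}\one_{(t_k,\,t_k+\sigma_k'/n_k]},\qquad g=\sum_{k\ge1}g_k .
\]
Then $g$ is adapted and $\|g_k\|_{L^2}\le2^{-k}$.

By the Borel--Cantelli lemma, almost surely $\Xi_k\le b_k$ for all large $k$. For these $k$ we have $J(g_k)(t)=a_kf_k(n_k(t-t_k))$. The seminorm of $W^{1/p,p}(\R)$ is invariant under translations and dilations, so $\|J(g_k)\|_{W^{1/p,p}(0,1)}\le2^{-k}$. The finitely many other $J(g_k)$ are H\"older continuous of every order below $\frac12$. Hence $J(g)\in W^{1/p,p}(0,1)$ almost surely.

The process $g$ vanishes on $(t_k-L_k,t_k)$ and on $(t_k+\delta_k,t_k+L_k)$. So $J_{n_k}(g)$ is constant on each of these intervals. The two values differ by $a_kY_k$, where
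\[
Y_k=\int_0^{\sigma_k'}(B_k(u+1)-B_k(u))\,du=\int_{\sigma_k'}^{\sigma_k'+1}B_k(u)\,du-\int_0^1B_k(u)\,du .
\]
Given the past of $B_k$ at the stopping time $\sigma_k'\ge1$, the variable $Y_k$ is Gaussian with variance $\frac13$. Thus $\P(|Y_k|>1)\ge c$ for an absolute constant $c>0$. By \eqref{eq:choice}, $[J_{n_k}(g)]_{W^{1/p,p}(0,1)}^p\ge k|Y_k|^p$, which proves the claim.
\end{proof}

\section{Endpoint path regularity}\label{sec:end}

A \emph{gauge} for an integrand $G$ is a nonnegative progressively measurable process $\varphi$ such that almost surely
\[
\|G\|_{\g(s,t)}\le\|\varphi\|_{L^2(s,t)},\qquad0\le s<t\le T .
\]
For real $g$ one can take $\varphi=|g|$. If $X$ has type $2$, one can take $\varphi=C\|G\|_{\g(H,X)}$ by \eqref{eq:type}. We extend $\varphi$ by zero outside $[0,T]$.

\begin{theorem}\label{thm:end}
Let $p\in(2,\infty)$, and let $G$ be an integrand with a gauge $\varphi$ whose paths are in $L^p(0,T)$.
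\begin{enumerate}[\rm(1)]
\item $J_n(G)\to J(G)$ in probability in $W^{\frac12-\frac1p+\frac1r,r}(0,T;X)$ for every $r\in(p,\infty)$, and therefore in $C^{\frac12-\frac1p}([0,T];X)$.
\item The seminorms $[J_n(G)]_{B^{1/2}_{p,\infty}}$ are bounded in probability, and $[J(G)]_{B^{1/2}_{p,\infty}}$ is almost surely finite. Moreover,
\begin{equation}\label{eq:besov}
\E[J(G)]_{B^{1/2}_{p,\infty}}^{2p}+\sup_{n\ge1}\E[J_n(G)]_{B^{1/2}_{p,\infty}}^{2p}\le C\,\E\|\varphi\|_{L^p}^{2p}.
\end{equation}
\item Let $\rho:(0,T)\to[0,\infty)$ be bounded and suppose that $\P(\|G\|_{\g(0,T)}>0)>0$. Then
\[
\sup_{0<h<T}\rho(h)\,\nu_p(J_n(G)-J(G),h)\to0\quad\text{in probability}
\]
if and only if $\lim_{h\downarrow0}\rho(h)=0$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:sharp}
The function $g(t)=t^{-1/p}/\log(2T/t)$ is in $L^p(0,T)$, and $\|g\|_{L^2(0,t)}\ge ct^{\frac12-\frac1p}/\log(2T/t)$. Hence $t^{-\theta}|J(g)(t)|\to\infty$ in probability as $t\downarrow0$ whenever $\theta>\frac12-\frac1p$. So the H\"older exponent in (1) is optimal. The same lower bound shows that $g\notin V^{\beta,r}$ for all $\beta>\frac12-\frac1p+\frac1r$. Thus (1) is not covered by \cite[Theorem 4.8]{PV}.
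\end{example}

The proof uses the following embedding, which we derive by Hedberg's method \cite{Hed}.

\begin{lemma}\label{lem:hedberg}
For $2<p<r<\infty$ and $\varphi\in L^p(\R)$,
\[
\int_\R\int_0^\infty\|\varphi\|_{L^2(t,t+h)}^r\,h^{-2-\frac r2+\frac rp}\,dh\,dt\le C\|\varphi\|_{L^p}^r .
\]
\end{lemma}

\begin{proof}
Assume that $\|\varphi\|_{L^p}=1$. Let $\psi^2$ be the uncentered Hardy--Littlewood maximal function of $\varphi^2$. Then $\|\psi\|_{L^p}\le C$ because $p>2$. We have $\|\varphi\|_{L^2(t,t+h)}\le h^{1/2}\min\{\psi(t),h^{-1/p}\}$. So the inner integral is at most
\[
\int_0^\infty h^{-2}\min\{\psi(t)^rh^{r/p},1\}\,dh=C\psi(t)^p .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:end}]
(1): For $\alpha=\frac12-\frac1p+\frac1r$ we have $1+\alpha r=2+\frac r2-\frac rp$. Lemma \ref{lem:hedberg} gives $\|G\|_{\alpha,r}\le C\|\varphi\|_{L^p}$. Apply Theorem \ref{thm:sob} and \eqref{eq:sobemb}.

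(2): By stopping along $\|\varphi\|_{L^p(0,t)}$ it suffices to prove \eqref{eq:besov}, and we may assume that its right-hand side is finite. By Theorem \ref{thm:var} and Fatou's lemma we need only consider $Z=J_n(G)$. We subtract conditional expectations, as in \cite[Section 3]{OV}.

Fix $h=2^{-j}T$. For $0\le k<2^j$ put $\E_k=\E(\cdot\,|\F_{kh})$ and
\begin{align*}
y_k&=h^{-p/2}\int_{kh}^{(k+1)h}\|Z(t+h)-Z(t)\|^p\,dt,\\
z_k&=h^{-p/2}\int_{kh}^{(k+1)h}\|\varphi\|_{L^2(t,t+h)}^p\,dt .
\end{align*}
H\"older's inequality gives $\sum_kz_k\le\|\varphi\|_{L^p}^p$. Applying \eqref{eq:ito} and Lemma \ref{lem:rep} to $\one_F\one_{[t,t+h]}G$ with $F\in\F_{kh}$ gives $\E_ky_k\le C\E_kz_k$. Consequently,
\begin{equation}\label{eq:comp}
h^{-p/2}\|Z(\cdot+h)-Z\|_{L^p(\R_+;X)}^p=\sum_ky_k\le|Y_j|+C|Y_j'|+C\|\varphi\|_{L^p}^p,
\end{equation}
where $Y_j=\sum_k(y_k-\E_ky_k)$ and $Y_j'=\sum_k(z_k-\E_kz_k)$.

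Let $Q_j=h^{1-p}\,\E\int_0^T\|\varphi\|_{L^2(t,t+h)}^{2p}\,dt$. By the Cauchy--Schwarz inequality, \eqref{eq:ito} and \eqref{eq:gain},
\[
\sum_k\E z_k^2\le Q_j,\qquad\sum_k\E y_k^2\le C\min\{1,nh\}^pQ_j .
\]
The variable $y_k$ is $\F_{(k+2)h+1/n}$-measurable. So the terms of $Y_j$ with indices $k$ and $l$ are orthogonal if $|k-l|\ge2+\frac1{nh}$. It follows that
\[
\E Y_j^2\le C\Big(5+\frac2{nh}\Big)\min\{1,nh\}^pQ_j\le CQ_j .
\]
Similarly $z_k$ is $\F_{(k+2)h}$-measurable, and $\E(Y_j')^2\le3Q_j$. Since $\|\varphi\|_{L^2(t,t+h)}$ is nondecreasing in $h$, Lemma \ref{lem:hedberg} with $r=2p$ gives $\sum_jQ_j\le C\E\|\varphi\|_{L^p}^{2p}$. Therefore the supremum over $j$ of the left-hand side of \eqref{eq:comp} has second moment at most $C\E\|\varphi\|_{L^p}^{2p}$.

Finally, $h\mapsto\|Z(\cdot+h)-Z\|_{L^p(\R_+;X)}$ is continuous and subadditive. Writing $h/T$ in binary, we see that the supremum over all $h\in(0,T)$ is at most a constant times the supremum over $h=2^{-j}T$. This proves \eqref{eq:besov}.

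(3): Suppose that $\rho(h)\to0$. By (2), the supremum over $h\le h_0$ is small in probability, uniformly in $n$, if $h_0$ is small. The supremum over $h>h_0$ tends to zero by Theorem \ref{thm:var}.

Conversely, suppose that $\rho(h_i)\ge c>0$ for some $h_i\downarrow0$. By \eqref{eq:pathwise},
\[
\nu_p(J_n(G),h)\le K_nh^{1/2}\|\varphi\|_{L^p}\to0\qquad\text{as }h\downarrow0 .
\]
Choose $x^*\in X^*$ of norm one such that the local martingale $N=\langle J(G),x^*\rangle$ has $\P(\langle N\rangle_T>0)>0$. The regularized quadratic variation $h^{-1}\int_0^{T-h}|N(t+h)-N(t)|^2\,dt$ tends to $\langle N\rangle_T$ in probability; see \cite{RV07}. Passing to a subsequence of $(h_i)$ and using H\"older's inequality, we get
\[
\sup_h\rho(h)\nu_p(J_n(G)-J(G),h)\ge cT^{\frac1p-\frac12}\langle N\rangle_T^{1/2}
\]
almost surely, for every $n$.
\end{proof}

For bounded real integrands all separable path spaces can be treated at once. The hypothesis on $E$ below is necessary, as $g=1$ shows.

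\begin{theorem}\label{thm:all}
Let $E$ be a separable Banach space, continuously embedded in $L^1(0,T)$, such that $w\in E$ almost surely. If $g$ is real, adapted and measurable, with paths in $L^\infty(0,T)$, then $J_n(g)\to J(g)$ in probability in $E$.
\end{theorem}

We use Talagrand's comparison theorem \cite[Theorem 12.16]{LT}. It states that if $(\xi_u)$ is a countable centered Gaussian family and $(\eta_u)$ is a centered family with
\[
\E e^{\theta(\eta_u-\eta_{u'})}\le e^{\theta^2\E(\xi_u-\xi_{u'})^2/2}\qquad\text{for all }u,u'\text{ and }\theta\in\R,
\]
then $\E\sup_u\eta_u\le C\,\E\sup_u\xi_u$ with an absolute constant $C$.

\begin{proof}
Both $J_n(g)$ and $J(g)$ are unchanged on $\{\|g\|_\infty\le\lambda\}$ if $g$ is replaced by $g\one_{\{|g|\le\lambda\}}$. So we may assume that $|g|\le1$.

By the Lusin--Souslin theorem, Borel subsets of $E$ are Borel in $L^1$. Thus $w$ is an $E$-valued random variable, and by tightness there is a compact absolutely convex set $K\subseteq E$ with $\P(w\in K)>0$. This set is also compact in $L^1$. By the Hahn--Banach theorem and the separability of $L^1$, there is a countable symmetric set $V\subseteq L^\infty(0,T)$ such that
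\[
K=\{f\in L^1:\|f\|_K\le1\},\qquad\|f\|_K:=\sup_{v\in V}\int_0^Tf(t)v(t)\,dt .
\]
The Gaussian zero-one law and Fernique's theorem give $\E\|w\|_K<\infty$.

For $v\in V$ put $u(s)=\int_s^Tv(t)\,dt$. Integration by parts and \eqref{eq:rep} give
\begin{gather*}
\int_0^Twv\,dt=\int_0^Tu\,dw,\qquad\int_0^TJ(g)v\,dt=\int_0^Tug\,dw,\\
\int_0^TJ_n(g)v\,dt=\int_0^\infty S_n(ug)\,dw .
\end{gather*}
For two such functions $u,u'$, both $(u-u')g$ and $S_n((u-u')g)$ have $L^2$-norm at most $\|u-u'\|_{L^2}$. The exponential supermartingale shows that the comparison theorem applies with $\xi_u=\int_0^Tu\,dw$. Hence
\[
\E\|J(g)\|_K+\sup_n\E\|J_n(g)\|_K\le C\,\E\|w\|_K<\infty .
\]
So all these processes have paths in $E$, and $\sup_n\P(J_n(g)-J(g)\notin\lambda K)\to0$ as $\lambda\to\infty$. On the compact set $\lambda K$ the norms of $E$ and $L^1$ induce the same topology. The result now follows from the convergence in $L^1(0,T)$ given by Theorem \ref{thm:var}.
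\end{proof}

\section{Almost sure convergence}\label{sec:as}

In this section $H=X=\R$. Then $S_nf=\phi_n*f$ with $\phi_n=n\one_{[0,1/n]}$. We write $\osc(g,h)=\sup\{|g(t)-g(s)|:s,t\in[0,T],\ |t-s|\le h\}$.

\begin{theorem}\label{thm:as}
\begin{enumerate}[\rm(1)]
\item Let $g$ be adapted and suppose that almost surely
\[
\lim_{h\downarrow0}\osc(g,h)\big(\log\log\tfrac1h\big)^{1/2}=0 .
\]
Then almost surely $J_n(g)\to J(g)$ in $C^\alpha([0,T])$ for every $\alpha<\frac12$.
\item Let $T=1$. There is an adapted process $g$ with $|g|\le1$ and $\osc(g,h)\le C(\log\log\frac1h)^{-1/2}$ for $0<h<h_0$, where $C$ and $h_0$ are deterministic, such that
\[
\limsup_{n\to\infty}J_n(g)(1)\ge J(g)(1)+\frac1{2\sqrt\pi}\quad\text{almost surely}.
\]
\end{enumerate}
\end{theorem}

Since $J_n(g)(1)\to J(g)(1)$ in probability, the sequence in (2) diverges almost surely. The case of general $T$ follows by the same construction on $[0,T]$, or by scaling. The idea behind (2) is that $J_n$ retains the frequencies of $g$ that are much smaller than $n$ and suppresses those that are much larger. We choose the frequencies by a bisection search, a familiar way of producing martingales with large maximal partial sums. For a suitable random $n$, exactly the positive contributions are then retained.

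\begin{proof}
(1): Fix $\alpha<\alpha'<\beta<\frac12$ and $p\ge2$ with $\alpha'-\frac1p\ge\alpha$. Put $Z_n=J_n(g)-J(g)$. For $f\in L^2(\R)$ let
\[
\theta_k(f)=\sup_{0\le h\le2^{-k}}\|f(\cdot-h)-f\|_{L^2}.
\]
Let $2^k\le n\le n'\le2^{k+1}$. The function $\phi_n-\phi_{n'}$ has integral zero and $L^1$-norm $2(n'-n)/n'$. Hence
\begin{equation}\label{eq:kernels}
\|S_nf-f\|_{L^2}\le\theta_k(f),\qquad\|S_nf-S_{n'}f\|_{L^2}\le2^{1-k}(n'-n)\theta_k(f).
\end{equation}
Moreover,
\[
\theta_k(\one_{[s,t]}g)^2\le(t-s)\osc(g,2^{-k})^2+2\|g\|_\infty^2\,2^{-k(1-2\beta)}(t-s)^{2\beta}.
\]
For $\eta>0$ and $k_0\ge2$ put $\eta_k=\eta(\log k)^{-1/2}$ and
\[
A=\{\|g\|_\infty\le k_0\text{ and }\osc(g,2^{-k})\le\eta_k\text{ for all }k\ge k_0\}.
\]
For fixed $\eta$ these events increase to an almost sure event as $k_0\to\infty$. For all $k$ beyond a deterministic index, we have $\theta_k(\one_{[s,t]}g)\le C\eta_k(t-s)^\beta$ on $A$. Here and in the rest of this part, constants do not depend on $\eta$, $k_0$, $k$ or the moment $m$.

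A continuous local martingale $M$ with $M_0=0$ satisfies
\[
\P(|M_\infty|\ge x,\ \langle M\rangle_\infty\le v^2)\le2e^{-x^2/(2v^2)} .
\]
So $\|\one_AM_\infty\|_{L^m(\Omega)}\le C\sqrt m\,v$ for $m\ge2$, if $\langle M\rangle_\infty\le v^2$ on $A$. Apply this to the increments of $Z_n$ and of $Z_n-Z_{n'}$, using \eqref{eq:rep} and \eqref{eq:kernels}. For $m\ge p$, Minkowski's inequality in the $W^{\alpha',p}$-seminorm and \eqref{eq:sobemb} then give
\begin{align*}
\big\|\one_A\|Z_n\|_{C^\alpha}\big\|_{L^m(\Omega)}&\le C\sqrt m\,\eta_k,\\
\big\|\one_A\|Z_n-Z_{n'}\|_{C^\alpha}\big\|_{L^m(\Omega)}&\le C\sqrt m\,\eta_k\,2^{-k}(n'-n).
\end{align*}
Let $Z_k^*=\max_{2^k\le n\le2^{k+1}}\|Z_n\|_{C^\alpha}$. Each $n$ in this range is reached from $2^k$ by at most one step of length $2^{k-j}$ for each $j=0,\dots,k$. The step at level $j$ is one of $2^j$ possible ones. Thus
\[
\|\one_AZ_k^*\|_{L^m(\Omega)}\le C\sqrt m\,\eta_k\Big(1+\sum_{j=0}^k2^{j/m}2^{-j}\Big)\le C_0\sqrt m\,\eta_k .
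\]
With $m=2\log k$, Chebyshev's inequality gives $\P(A\cap\{Z_k^*>e\sqrt2C_0\eta\})\le k^{-2}$ for large $k$. By the Borel--Cantelli lemma, $\limsup_kZ_k^*\le e\sqrt2C_0\eta$ almost surely on $A$. Let $k_0\to\infty$, then $\eta\downarrow0$, and finally $\alpha\uparrow\frac12$ along a sequence.

(2): \emph{Construction.} Let $\lambda_j=2^{j^2}$. Fix $m\ge1$ and put $N=N_m=4^m$ and $I_{m,i}=(\frac{i-1}N,\frac iN]$. Starting from $\ell_{m,0}=2^N$, define for $i=1,\dots,N$
\begin{gather*}
j_{m,i}=\ell_{m,i-1}+2^{N-i},\qquad g_m(s)=\sin(2\pi\lambda_{j_{m,i}}s)\quad(s\in I_{m,i}),\\
\xi_{m,i}=(2N)^{1/2}\int_{I_{m,i}}g_m\,dw,\qquad\ell_{m,i}=\ell_{m,i-1}+2^{N-i}\one_{\{\xi_{m,i}>0\}} .
\end{gather*}
Put $\ell_m=\ell_{m,N}$. Then $\ell_m$ and all $j_{m,i}$ lie in $[2^N,2^{N+1})$. Since $\sum_{i<i'\le N}2^{N-i'}<2^{N-i}$, we have
\begin{equation}\label{eq:bisect}
j_{m,i}\le\ell_m\quad\Longleftrightarrow\quad\xi_{m,i}>0 .
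\end{equation}
The index $j_{m,i}$ is $\F_{(i-1)/N}$-measurable, so $g_m$ is adapted. As $\lambda_{j_{m,i}}/N$ is an integer, $g_m$ runs through whole periods on each $I_{m,i}$ and vanishes at the endpoints. In particular, $\xi_{m,1},\dots,\xi_{m,N}$ are independent standard Gaussian variables. Set
\[
g=\sum_{m\ge1}2^{-m}g_m .
\]

\emph{Modulus of continuity.} The function $g_m$ is bounded by $1$ and has Lipschitz constant at most $L_m=2\pi\lambda_{2^{N_m+1}}$. Note that $\log\log L_m\le C4^m$. For small $h$ choose $m$ with $L_m\le h^{-1/2}<L_{m+1}$. Then $\osc(g,h)\le h^{1/2}+2^{1-m}$ and $\log\log\frac1h\le C4^m$. This gives the asserted bound.

\emph{Separation of frequencies.} For $l\ge1$ put $n_l=2^{l^2+l}$ and
\[
u_l=\sum_{m\ge1}2^{-m}\sum_{i=1}^{N_m}\one_{\{j_{m,i}\le l\}}\one_{I_{m,i}}g_m .
\]
This process is adapted. Extended by zero, it is Lipschitz on $\R$ with constant $2\pi\lambda_l$. Therefore
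\[
|S_{n_l}u_l-u_l|\le2\pi\lambda_l/n_l=2\pi2^{-l} .
\]
The primitive of $g-u_l$ is bounded by $1/(\pi\lambda_{l+1})$, since each block has integral zero. Therefore
\[
|S_{n_l}(g-u_l)|\le2n_l/(\pi\lambda_{l+1})\le2^{-l} .
\]
All these functions are supported in $[0,2]$. By \eqref{eq:rep} and the It\^o isometry,
\[
\E|J_{n_l}(g)(1)-J(u_l)(1)|^2\le C4^{-l} .
\]
Summing over $l$, we find that
\begin{equation}\label{eq:sep}
J_{n_l}(g)(1)-J(u_l)(1)\to0\quad\text{almost surely as }l\to\infty .
\end{equation}

\emph{Divergence.} Almost surely, for all $m$ and all $l\in[2^{N_m},2^{N_m+1})$,
\[
J(u_l)(1)=\sum_{m'<m}2^{-m'}J(g_{m'})(1)+\frac1{\sqrt2\,N_m}\sum_{i=1}^{N_m}\one_{\{j_{m,i}\le l\}}\xi_{m,i} .
\]
The first sum tends to $J(g)(1)$ almost surely, because $\E|J(g_{m'})(1)|\le1$. For $l=\ell_m$, the second term equals $(\sqrt2N_m)^{-1}\sum_i\max\{\xi_{m,i},0\}$ by \eqref{eq:bisect}. This variable has mean $1/(2\sqrt\pi)$ and variance at most $4^{-m}$, so it tends to $1/(2\sqrt\pi)$ almost surely. Since $\ell_m\to\infty$, \eqref{eq:sep} shows that
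\[
\lim_{m\to\infty}J_{n_{\ell_m}}(g)(1)=J(g)(1)+\frac1{2\sqrt\pi}\quad\text{almost surely}.\qedhere
\]
\end{proof}

\begin{remark}
With the weights $2^{-m/2}$ in place of $2^{-m}$, the same proof gives a bounded continuous adapted process $g$ with $\limsup_nJ_n(g)(1)=\infty$ almost surely. In particular, the supremum over $n$ in \eqref{eq:max} cannot be moved inside the expectation.
\end{remark}

\end{document}
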